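\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{\bf The Lorentz Invariant Backgrounds of the\\ T-Duality Symmetric String Sigma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tseytlin's double sigma model recovers world-sheet Lorentz invariance only on special backgrounds, of which several families are known. A necessary and sufficient condition is derived here for couplings $C$, $M$ and a three-form flux that depend arbitrarily on all the doubled coordinates. The relation $C=MC^{-1}M$ must hold exactly, and the covariant gradient of $M$ must lie in a null distribution that is parallel for a connection with torsion. The $O(D,D)$ constraint is therefore not deformed at any order. The smallest such distribution is always integrable. This leads to a local normal form, which is explicit and reproduces the standard sigma model when the rank is maximal. Every allowed background has covariant field equations and an off-shell conformal symmetry. The same condition is shown to be necessary and sufficient for the closure of the classical Virasoro algebra.
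\end{abstract}

\tableofcontents

\section{Introduction and Motivation}

T-duality exchanges the string coordinates $X^\mu$ with dual coordinates $\tilde X_\mu$. Tseytlin's action \cite{Tsey} contains both and makes the duality manifest. Its couplings are two symmetric tensors $C$ and $M$ and a two-form on the $2D$-dimensional target space. The action is not manifestly Lorentz invariant on the world-sheet, and a basic classical problem is to find the couplings for which this symmetry returns on-shell.

Several sufficient conditions are known. One may take $C$ constant and let $M\in O(D,D)$ depend on half of the coordinates \cite{Tsey}, or, equivalently, obey the strong constraint of double field theory \cite{Cop,BMR}. One may take $M=\pm C$ \cite{DP}. One may also take a group manifold with a Wess--Zumino term, as in Poisson--Lie T-duality and on twisted doubled tori \cite{KS,DP,SST}. These families are reviewed in \cite{ADP}, where $C=MC^{-1}M$ is treated as part of a sufficient, but not necessary, set of conditions.

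Less is known in the opposite direction. Dall'Agata and Prezas \cite{DP} pose the problem of the general solution. For constant $C$, Copland \cite{Cop} remarks that the strong constraint could be viewed as a consequence of Lorentz invariance. Blair, Malek and Routh \cite{BMR} obtain it as a sufficient condition for the closure of the Virasoro algebra, and ask whether a weaker one would do. Pezzella \cite{Pez} expands general $C$ and $M$ in $\epsilon=\sqrt{\alpha'}/R$ and finds that $C=MC^{-1}M$ survives at first order. Whether it is deformed at order $\epsilon^2$ is left open there.

In this paper the problem is solved for arbitrary smooth couplings. Section 3 proves a necessary and sufficient condition for Lorentz invariance, both exactly and order by order. Section 4 derives the local form of the backgrounds that satisfy it and exhibits solutions outside the families above. Section 5 gives the off-shell symmetry and shows that the Virasoro algebra leads to the same condition. All results are classical, and no claim is made about quantum anomalies.

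\section{Double String Sigma Model}

In the flat gauge for the zweibein, the action is
\begin{equation}
S=-\frac T2\int d^2\sigma\left[(C_{ij}+A_{ij})\,\dot\chi^i\chi'^j+M_{ij}\,\chi'^i\chi'^j\right],
\label{S}
\end{equation}
with $\dot\chi=\partial_0\chi$ and $\chi'=\partial_1\chi$. The target space $\cN$ is connected and has dimension $2D$. The tensors $C$ and $M$ are symmetric and $C$ is non-degenerate. The two-form $A$ is needed only locally, since it enters through $H=dA$. The model of \cite{Pez} is the case $H=0$. We write
\[
\la u,v\ra=C(u,v),\qquad J=C^{-1}M,\qquad Q=C-MC^{-1}M,\qquad E=C+A .
\]
Thus $Q=0$ is the same as $J^2=1$. Orthogonal complements refer to $C$, and a subspace is called {\em null} if $C$ vanishes identically on it.

\subsection{Constraints and equations of motion}

Let $\cD$ be the Levi-Civita connection of $C$, and define $h$ by $\la h(u,v),w\ra=H(u,v,w)$. The two metric connections
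\begin{equation}
\nabla^\pm_uv=\cD_uv\pm\tfrac12h(u,v)
\qquad\mbox{obey}\qquad
\nabla^+_uv-\nabla^-_vu=[u,v].
\label{conn}
\end{equation}
Introduce the vector $V$ and the covariant gradient $F$ of $M$:
\begin{equation}
V=\dot\chi+J\chi',\qquad \la F(u,v),w\ra=\tfrac12(\nabla^-_wM)(u,v).
\end{equation}
A variation $\delta\chi=\xi$ gives, after integration by parts,
\[
\delta S=T\int d^2\sigma\left[\la\xi,\cD_1V\ra-\tfrac12H(\xi,\dot\chi,\chi')-\tfrac12(\cD_\xi M)(\chi',\chi')\right].
\]
Substitute $\dot\chi=V-J\chi'$ and use $(\nabla^-_\xi M)(u,u)=(\cD_\xi M)(u,u)+H(\xi,u,Ju)$. The result is $\delta S=T\int\la\xi,\mathcal E\ra$, and the equation of motion is
\begin{equation}
\mathcal E\equiv\nabla^+_1V-F(\chi',\chi')=0 .
\label{eom}
\end{equation}
Notice that $V$ is differentiated with $\nabla^+$ and $M$ with $\nabla^-$.

The Lorentz constraint $\epsilon^{ab}t_{ab}=0$ of \cite{Tsey} reads $\la\dot\chi,\dot\chi\ra+2M(\dot\chi,\chi')+\la\chi',\chi'\ra=0$, that is
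\begin{equation}
\la V,V\ra+Q(\chi',\chi')=0 .
\label{lor}
\end{equation}

\subsection{On-shell Lorentz invariance}

Given the shape of the string at one time, eq.~(\ref{eom}) fixes its velocity up to $2D$ integration constants. Even on a constant background, eq.~(\ref{lor}) fails for generic values of these constants, which are therefore always fixed by a gauge choice or by boundary conditions. In order not to depend on any such prescription, we allow all of them.

Call a curve $\gamma:[0,\pi]\to\cN$ {\em admissible} if some vector field $V$ along it satisfies (\ref{eom}) and (\ref{lor}) with $\chi'=\gamma'$. The integration constants may depend on $\gamma$ in any way. Curves are taken in the Sobolev class $W^{1,2}$, and the equations are required almost everywhere.

\medskip
\noindent{\bf Definition.} {\em A background is Lorentz invariant if the admissible curves are dense in $W^{1,2}$.}
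\medskip

This expresses the requirement that (\ref{lor}) be a condition on the background, which does not restrict the shape of the string. The length of the interval is immaterial, because both equations are invariant under $\gamma(\sigma)\to\gamma(t\sigma)$, $V(\sigma)\to tV(t\sigma)$. Any piece of a time slice of a solution obeying (\ref{lor}) is admissible. The necessary conditions below thus apply to open, closed and infinite strings alike, whenever such pieces can take a dense set of shapes.

\section{Arbitrary Backgrounds and the Emergence of $O(D,D)$}

Take the vectors $F(u,v)$ at all points of $\cN$ and transport them with $\nabla^+$ along all paths. They span a distribution $K\subset T\cN$, the smallest $\nabla^+$-parallel distribution containing the values of $F$. Being parallel, it has constant rank.

\begin{theorem}
The following statements are equivalent.
\begin{itemize}
\item[(a)] The background is Lorentz invariant.
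\item[(b)] $C=MC^{-1}M$ and $K$ is null.
\item[(c)] $C=MC^{-1}M$, and there is a null, $\nabla^+$-parallel distribution $L$ such that
\begin{equation}
\nabla^-_wM=0\qquad\mbox{for all } w\in L^\perp .
\label{section}
\end{equation}
\end{itemize}
If they hold, every curve is admissible. Moreover, a solution of (\ref{eom}) obeys (\ref{lor}) everywhere as soon as $V\in L$ at one point of each time slice.
\end{theorem}

Eq.~(\ref{section}) says that $F$ takes values in $L$. Hence (b) and (c) are equivalent, and $K$ is the smallest possible $L$. If (c) holds, eq.~(\ref{eom}) keeps $V$ in $L$ once it starts there, and both terms of (\ref{lor}) vanish. It remains to show that (a) implies (b).

\subsection{Necessity of the conditions}

The difficulty is that the two terms of (\ref{lor}) might cancel, with integration constants adjusted to each curve. The following lemma excludes this. It is stated for a general bundle because of its use in Section 3.3.

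\begin{lemma}
Let $\mathcal V\to\cN$ be a real vector bundle with a connection $\nabla$ and a parallel symmetric form $\beta$, possibly degenerate. Let $F$ and $Q$ be symmetric two-tensors with values in $\mathcal V$ and $\mathbb R$. Let $K$ be the smallest parallel subbundle containing the values of $F$. Suppose that, for a $W^{1,2}$-dense set of curves, the system
\[
\nabla_\sigma V=F(\gamma',\gamma'),\qquad \beta(V,V)+Q(\gamma',\gamma')=0
\]
has a solution. Then $Q=0$ and $\beta|_K=0$.
\end{lemma}

\begin{proof}
For a curve $\gamma$ starting at a point $o$, let $P_\sigma$ be the parallel transport along it, and set
\[
a_\gamma(\sigma)=\int_0^\sigma P_s^{-1}F(\gamma',\gamma')\,ds\ \in K_o .
\]
The first equation gives $V=P_\sigma(v+a_\gamma(\sigma))$ with $v$ constant. The second becomes
\begin{equation}
c_0+2c_1(a_\gamma)+\beta(a_\gamma,a_\gamma)+Q(\gamma',\gamma')=0,
\label{poly}
\end{equation}
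where $c_0=\beta(v,v)$, and $c_1=\beta(v,\cdot)$ is regarded as a linear form on $K_o$.

{\em Step 1: the end values form a convex cone.} Fix $o$. Let $\mathcal C\subset K_o$ be the set of end values of $a_\gamma$ for piecewise smooth curves of any length. Running a curve $t>0$ times faster multiplies its end value by $t$. Going along a curve and back gives a loop with trivial transport and twice the end value, because $F(u,u)$ is even in $u$. So each element of $\mathcal C$ comes from a loop with trivial transport. End values add when such loops are joined, so $\mathcal C$ is a convex cone. It spans $K_o$, since $da_\gamma/d\sigma=P_\sigma^{-1}F(\gamma',\gamma')$ and both the path and its final velocity are arbitrary. Hence $\mathcal C$ has non-empty interior in $K_o$.

{\em Step 2: the constants can be frozen.} Let $k=\dim K_o$. Join $k$ loops as above, whose end values are a basis of $K_o$, into a loop $\rho$. If $k=0$, let $\rho$ be a constant curve. The values of $a_\rho$ include $k+1$ affinely independent points. Thus the functions $1,a_\rho^1,\dots,a_\rho^k$ are linearly independent on the interval $I$ on which $\rho$ is defined.

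Let $\gamma$ be any piecewise smooth curve from $o$, and let $\rho\gamma$ denote $\rho$ followed by $\gamma$. Choose curves $\gamma_n\to\rho\gamma$ in $W^{1,2}$ on which the system is solvable. Identify the fibres of $K$ at their starting points by a local trivialization. The connection coefficients, $F(\gamma_n',\gamma_n')$ and $Q(\gamma_n',\gamma_n')$ converge in $L^1$. The transports and the functions $a_{\gamma_n}$ therefore converge uniformly.

Integrate (\ref{poly}) for $\gamma_n$ over $I$ against $1,a_\rho^1,\dots,a_\rho^k$. This gives a linear system for the constants $(c_0,2c_1)$ of $\gamma_n$, whose matrix tends to an invertible Gram matrix. These constants thus converge, their limit depends only on $\rho$, and (\ref{poly}) holds on $\rho\gamma$ with the limiting values.

On the second part of $\rho\gamma$, the function $a_{\rho\gamma}$ equals $a_\gamma$ plus a fixed vector. We conclude that there is one polynomial $q$ on $K_o$, with quadratic part $\beta(a,a)$, such that
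\begin{equation}
q(a_\gamma(\sigma))+Q(\gamma',\gamma')=0
\label{frozen}
\end{equation}
on each smooth piece of {\em every} piecewise smooth curve from $o$.

{\em Step 3: the two terms vanish separately.} Appending a constant piece to $\gamma$ in (\ref{frozen}) shows that $q=0$ on $\mathcal C$. Since $\mathcal C$ has interior points, $q$ vanishes identically. Hence $\beta$ vanishes on $K_o$, and by transport on $K$. Eq.~(\ref{frozen}) now gives $Q(\gamma',\gamma')=0$ for all curves, so $Q=0$.
\end{proof}

Taking $\mathcal V=T\cN$, $\nabla=\nabla^+$ and $\beta=C$ completes the proof of Theorem 1.

\subsection{Flat space and group manifolds}

Suppose that $C$ is constant and $H=0$. Then $K$ is the constant subspace spanned by all gradients of the components of $M$. Lorentz invariance is equivalent to $C=MC^{-1}M$ together with
\begin{equation}
C^{il}\,\partial_iM_{jk}(\chi_1)\,\partial_lM_{mn}(\chi_2)=0\qquad\mbox{for all }\chi_1,\chi_2 .
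\end{equation}
This is the strong constraint in the two-point form used in \cite{Cop,BMR}. It cannot be weakened, and condition (c) is its extension to curved $C$ and $H\neq0$.

Next, let $\cN$ be a connected Lie group with a bi-invariant metric $C$, and let $h$ be the Lie bracket on left-invariant fields. These fields are $\nabla^-$-parallel, and the right-invariant ones are $\nabla^+$-parallel. So $L$ is the right translate of a null subspace $\mathfrak l$ of the Lie algebra.

Eq.~(\ref{section}) says that the components of $M$ in a left-invariant frame are annihilated by the right-invariant fields in $\mathfrak l^\perp$. They are then annihilated by the subalgebra $\mathfrak s$ that $\mathfrak l^\perp$ generates, and $\mathfrak s^\perp\subset\mathfrak l\subset\mathfrak s$. Conversely, any subalgebra with $\mathfrak s^\perp\subset\mathfrak s$ gives a null $\mathfrak l=\mathfrak s^\perp$. The general solution on a group is therefore $J^2=1$, with these components invariant under left translations by a coisotropic subalgebra. The backgrounds with constant components \cite{KS,DP} have $K=0$.

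\subsection{The expansion in $\epsilon$}

Expand as in \cite{Pez}, allowing also for a flux:
\[
C=C_0+\epsilon C_1+\epsilon^2C_2+\dots,\qquad M=M_0+\epsilon M_1+\epsilon^2M_2+\dots,\qquad H=\epsilon H_1+\dots,
\]
with $C_0$ and $M_0$ constant. Require (\ref{eom}) and (\ref{lor}) only modulo $\epsilon^{r+1}$, with $V$ a polynomial in $\epsilon$, on a dense set of curves.

Apply Lemma 1 to the real bundle $\mathcal V=T\cN\otimes\mathbb R[\epsilon]/(\epsilon^{r+1})$ with the truncated connection $\nabla^+$. For $\beta$ and $Q$ take the coefficients of $\epsilon^j$ in $C$ and in $C-MC^{-1}M$, for each $j\le r$. The lemma shows that
\[
C-MC^{-1}M=O(\epsilon^{r+1}),
\]
and that all scalar products of transported values of $F$ are $O(\epsilon^{r+1})$. These conditions are also sufficient, as the choice $V(0)=0$ shows.

Now $F=\epsilon F_1+O(\epsilon^2)$, and the transport is $1+O(\epsilon)$. For $r=2$ the second condition is therefore
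\begin{equation}
C_0\big(F_1|_{\chi_1}(u,u),\,F_1|_{\chi_2}(v,v)\big)=0\qquad\mbox{for all }\chi_1,\chi_2,u,v .
\label{second}
\end{equation}
This answers the question of \cite{Pez}. The $O(D,D)$ constraint is not deformed at order $\epsilon^2$, or at any other order. What appears at order $\epsilon^2$ is the separate condition (\ref{second}) on the {\em first-order} couplings. If it fails, no choice of $C_2$ and $M_2$ restores Lorentz invariance.

\section{Local Form of the Invariant Backgrounds}

\subsection{The null foliation}

A distribution that is parallel for a connection with torsion need not be integrable. For $K$, integrability follows from $dH=0$ and minimality.

\begin{lemma}
If $K$ is null, it is integrable.
\end{lemma}

\begin{proof}
Write $R^\pm(u,v,w,z)=\la R^\pm(u,v)w,z\ra$, and let $R$ be the Riemann tensor of $C$. From (\ref{conn}),
\begin{align*}
R^\pm(u,v,w,z)=R(u,v,w,z)&\pm\tfrac12\left[(\cD_uH)(v,w,z)-(\cD_vH)(u,w,z)\right]\\
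&+\tfrac14\left[\la h(u,w),h(v,z)\ra-\la h(u,z),h(v,w)\ra\right].
\end{align*}
Together with $dH=0$, this gives two standard identities, the first of which is in \cite{Bis}:
\begin{equation}
R^+(u,v,w,z)=R^-(w,z,u,v),\qquad
\sum_{{\rm cyc}(v,w,z)}R^+(u,v,w,z)=(\nabla^+_uH)(v,w,z).
\label{bianchi}
\end{equation}
In the cyclic sum the Riemann term drops out, the derivative terms give $(\cD_uH)(v,w,z)$, and the quadratic terms give $-\frac12\sum_{\rm cyc}H(h(u,v),w,z)$.

Let $\ell,\ell'$ be sections of $K$, and $w$ a section of $K^\perp\supset K$. Both distributions are $\nabla^+$-parallel, so $R^+(\cdot,\cdot,\ell,w)=0$. The second identity in (\ref{bianchi}) then gives $(\nabla^+_uH)(\ell,\ell',w)=0$. Thus the restriction of $H$ to $K\times K\times K^\perp$ is parallel, and so is the distribution
\[
K_1=\{f\in K:\ H(f,K,K^\perp)=0\}.
\]

The first identity in (\ref{bianchi}) gives $R^-(\ell,w)=0$. Since $\nabla^-_\ell M=\nabla^-_wM=0$, it follows that $\nabla^-_{[\ell,w]}M=0$. Now
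\[
[\ell,w]=\nabla^+_\ell w-\nabla^+_w\ell-h(\ell,w),
\]
and the first two terms lie in $K^\perp$. Therefore $\nabla^-_{h(\ell,w)}M=0$, which says that $H(F(u,v),\ell,w)=0$. So $K_1$ contains the values of $F$, and $K_1=K$ by minimality. This means that $h(\ell,\ell')\in K$, and hence $[\ell,\ell']\in K$.
\end{proof}

\subsection{Normal form}

By Lemma 2, one can always take $L$ in Theorem 1 to be integrable. Let $k$ be its rank. Choose local coordinates $(x^m,y^a)$, $a=1,\dots,k$, such that the fields $\partial_a=\partial/\partial y^a$ span $L$. The indices $i,j,l$ run over all coordinates.

\begin{theorem}
Locally, and for a suitable potential $A$ of $H$, every Lorentz invariant background has the form
\begin{equation}
E=E^0_{mn}(x)\,dx^m\otimes dx^n-2\,\alpha_a\otimes\theta^a,\qquad
M=\cM_{IJ}(x)\,e^I\otimes e^J .
\label{normal}
\end{equation}
Here the $\alpha_a=\alpha_{am}(x)dx^m$ are linearly independent, and the $\theta^a$ are one-forms on $\cN$ such that $e^I=(dx^m,\theta^a)$ is a coframe.

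Conversely, consider any data (\ref{normal}) with $C$ non-degenerate. They satisfy (c) with $L={\rm span}(\partial_a)$ if and only if $J^2=1$ and
\begin{equation}
(\cL_wM)(u,u)=(\cL_wE)(Ju,u)+d\lambda_w(u,Ju),\qquad \lambda_w=E(w,\cdot),
\label{resid}
\end{equation}
for all $u$ and all $w=w^m(x)\partial_m$ with $\alpha_a(w)=0$. In these conditions $\theta^a$ is replaced by $dy^a$. They involve functions of $x$ only, and the $\theta^a$ are otherwise arbitrary.
\end{theorem}

\begin{proof}
In terms of $E$, the connections (\ref{conn}) read
\begin{equation}
\la\nabla^-_i\partial_j,\partial_l\ra=\la\nabla^+_j\partial_i,\partial_l\ra=\tfrac12(\partial_iE_{lj}+\partial_jE_{il}-\partial_lE_{ij}).
\label{gam}
\end{equation}
In particular, whenever $E_{aj}=0$ for all $a$ and $j$,
\begin{equation}
\la\nabla^-_a\partial_j,\partial_l\ra=\la\nabla^+_j\partial_a,\partial_l\ra=\tfrac12\,\partial_aE_{lj}.
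\label{gam2}
\end{equation}

{\em Choice of $A$.} Since $C_{ab}=0$, there is a two-form $A^0$ with $A^0_{aj}=-C_{aj}$. By (\ref{gam2}), the connection with torsion $dA^0$ obeys $\la\nabla^+_j\partial_a,\partial_b\ra=0$. So does the true connection, because $L$ is parallel and null. Hence the closed form $\Theta=H-dA^0$ vanishes when two of its arguments lie in $L$.

With $r_t(x,y)=(x,ty)$, the homotopy formula gives
\[
\Theta=r_0^*\Theta+d\int_0^1t^{-1}\,r_t^*\big(\iota_{y^a\partial_a}\Theta\big)\,dt .
\]
The integrand contains no $dy$, and $r_0^*\Theta$ is a closed form in $x$ alone. So $\Theta=dA^1$ locally, with $A^1_{aj}=0$. The potential $A=A^0+A^1$ has $E_{aj}=0$.

{\em Form of $E$.} We now have $C_{am}=\frac12E_{ma}$. The $k$ covectors $E_{mb}\,dx^m$ are independent because $C$ is non-degenerate, and $L^\perp$ is their common kernel. By (\ref{gam2}), $L$ is parallel exactly when every $\partial_aE_{mj}\,dx^m$ lies in their span.

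For $j=b$ this is a linear differential equation, which shows that the span does not depend on $y$. Let $\alpha_a(x)$ be a basis of it. For $j=n$, the same condition shows that $[E_{mn}(x,y)-E_{mn}(x,0)]\,dx^m$ lies in the span. This gives $E$ as in (\ref{normal}), with $E^0_{mn}=E_{mn}(x,0)$ and with $\theta^a(\partial_b)$ invertible.

{\em Form of $M$.} Let $E$ be any tensor of this form, and let $(e_m,e_a)$ be the dual frame. The $e_a$ span $L$, and $\la e_a,\cdot\ra=-\alpha_a$. Eq.~(\ref{gam2}) becomes
\begin{equation}
\nabla^-_b\partial_j=\nabla^+_j\partial_b=(\partial_b\theta^a_j)\,e_a .
\label{par}
\end{equation}
Thus $L$ is null and $\nabla^+$-parallel, and $\nabla^-_be^I=0$. Consequently (\ref{section}) holds for $w\in L$ exactly when the $\cM_{IJ}$ depend on $x$ alone. The components of $C$ and $J$ in this frame then also depend only on $x$.

{\em The remaining directions.} The space $L^\perp$ is spanned by $L$ and the fields $w=w^m(x)e_m$ with $\alpha_a(w)=0$. Eq.~(\ref{gam}) gives $2\la\nabla^+_uw,z\ra=(\cL_wE)(z,u)+d\lambda_w(u,z)$. By (\ref{conn}),
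\[
(\nabla^-_wM)(u,u)=(\cL_wM)(u,u)-2\la\nabla^+_uw,Ju\ra .
\]
So $\nabla^-_wM=0$ is eq.~(\ref{resid}), with $\lambda_w=w^mE^0_{mn}dx^n$.

When this equation is written in the frame $e^I$, the forms $\theta^a$ enter its coefficients only through $\psi^a=\cL_w\theta^a$. The contribution of $\psi^a$ to the left side is
\[
2M(e_a,u)\,\psi^a(u)=-2\alpha_a(Ju)\,\psi^a(u).
\]
Its contribution to the right side is the same, so the two cancel. The condition is thus the same as for $\theta^a=dy^a$.
\end{proof}

\subsection{Covariant equations of motion}

On the background (\ref{normal}), the action depends on $\chi$ only through $x^m$ and $p^a=\theta^a(\chi')$. With $Z=(x'^m,p^a)$ it is
\begin{equation}
S=T\int d^2\sigma\left[\alpha_{am}\dot x^mp^a-\tfrac12E^0_{mn}\dot x^mx'^n-\tfrac12\cM_{IJ}Z^IZ^J\right].
\label{red}
\end{equation}
Its derivative with respect to $p^a$ is $-T\la e_a,V\ra$, which vanishes for $V\in L$. For such configurations, eq.~(\ref{eom}) is therefore equivalent to the equations obtained by varying $x$ and $p$ independently. The condition $V\in L$ itself reads $\dot x^m=-(JZ)^m$.

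None of these equations contains $\theta^a$, so they may be computed with $\theta^a=dy^a$. Then $\nabla^+\partial_a=0$ by (\ref{par}), and $F=F^a\partial_a$ with $F^a$ depending only on $x$. Eq.~(\ref{eom}) becomes $\partial_1V^a=F^a(Z,Z)$, where $V^a=\dot y^a+(JZ)^a$. In terms of $x$ and $Z$,
\begin{equation}
\dot x^m=-(JZ)^m,\qquad \dot Z+(JZ)'=F(Z,Z),\qquad Z^m=x'^m .
\label{ham}
\end{equation}

Set $\partial_\pm=\partial_0\pm\partial_1$ and $Z_\pm=-JZ\pm Z$. Because $J^2=1$, the derivative $\nabla^-J$ anticommutes with $J$. Hence $F$ vanishes on two vectors in the same eigenspace of $J$, and $F(Z,Z)=-\frac12F(Z_+,Z_-)$. The system (\ref{ham}) becomes
\begin{equation}
JZ_\pm=\mp Z_\pm,\qquad Z^m_\pm=\partial_\pm x^m,\qquad \partial_+Z_-^a-\partial_-Z_+^a=F^a(Z_+,Z_-).
\label{cov}
\end{equation}
With $Z_\pm$ as the components of a world-sheet one-form, these equations are manifestly invariant under finite Lorentz and conformal transformations. The use of a one-form in place of the derivatives of the null coordinates is familiar, for flat $C$, from the gauged doubled string \cite{Hull}.

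The system also shows that admissible data evolve into actual solutions. In (\ref{ham}), replace $(JZ)'$ by $JZ'+Z^m(\partial_mJ)Z$. The first two equations then form a hyperbolic system with symmetrizer $1+J^tJ$. Such a system has a smooth local solution for any smooth initial data \cite{Tay}. The difference $Z^m-x'^m$ obeys a linear homogeneous equation in $\tau$, so it stays zero. Finally, $y$ is recovered from the ordinary differential equation $\theta^a(\chi')=p^a$.

Thus every short smooth arc is the initial slice of a local solution of (\ref{eom}) and (\ref{lor}). The value of $y$ at one point of the string is an arbitrary function of $\tau$, which generalizes the shift symmetry of the constant case. On a closed string $y$ need not be periodic, just as for $\tilde X$ in the standard formulation.

\subsection{Correspondence to the standard formulation}

Let $L$ have the maximal rank $k=D$, and rename $x^m$ as $X^\mu$. The $\alpha_a$ now span all the $dX^\mu$, so (\ref{resid}) is empty. An $X$-dependent redefinition of the $\theta^a$ absorbs $E^0$ and $\alpha$. The general solution is
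\begin{equation}
C+A=-2\,dX^\mu\otimes\theta_\mu,\qquad
M=\cM_{IJ}(X)\,e^I\otimes e^J,\qquad e^I=(dX^\mu,\theta_\mu),
\label{max}
\end{equation}
where $e^I$ is {\em any} such coframe and $\cM(X)$ is any symmetric element of $O(D,D)$.

Suppose that the $\theta\theta$ block of $\cM$ is invertible, as it is when $M$ is positive definite. Then
\[
\cM=\begin{pmatrix}G-BG^{-1}B&BG^{-1}\\-G^{-1}B&G^{-1}\end{pmatrix},
\]
and (\ref{red}) gives $p=G\dot X+BX'$. Eliminating $p$, we find
\[
S=\frac T2\int d^2\sigma\left[G_{\mu\nu}(\dot X^\mu\dot X^\nu-X'^\mu X'^\nu)+2B_{\mu\nu}\dot X^\mu X'^\nu\right].
\]
So these backgrounds all describe, locally and classically, the ordinary string on the space of leaves of $L$. For group manifolds this is the reduction used in Poisson--Lie T-duality \cite{KS}.

As an example, take $\theta_\mu=d\tilde X_\mu+\frac12s_{\mu\nu}(X,\tilde X)\,dX^\nu$, with arbitrary symmetric $s$. Then $H=0$ and
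\[
C=-2\,dX^\mu d\tilde X_\mu-s_{\mu\nu}(X,\tilde X)\,dX^\mu dX^\nu ,
\]
which is Walker's form \cite{Wal} of a metric with a parallel null $D$-plane. Hence the model of \cite{Pez} has exact Lorentz invariant backgrounds in which $C$ is curved and both $C$ and $M$ depend on all the coordinates.

\subsection{A background without null directions}

The case $K=0$ means that $J$ is a $\nabla^-$-parallel involution. It is the chiral counterpart of the splitting of an ordinary sigma-model stress tensor by a parallel projector \cite{dBH}. The following example shows that it is not confined to groups and to $M=\pm C$.

Let $g$ be any Riemannian metric on a surface, with orthonormal coframe $e^1,e^2$ and Gaussian curvature $\kappa$. Let $\vartheta$ be $dy$ plus a one-form on the surface, with $d\vartheta=\varphi\,e^1\wedge e^2$ for a constant $\varphi\ne0$. With a fourth coordinate $z$, put
\[
C=g-\vartheta^2-dz^2,\qquad M=g+\vartheta^2+dz^2,\qquad H=\vartheta\wedge d\vartheta .
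\]
The Killing vector $\partial_y$ obeys $\la\cD_u\partial_y,v\ra=-\frac12d\vartheta(u,v)=\frac12H(u,\partial_y,v)$, so it is $\nabla^-$-parallel. So is $\partial_z$. Thus $\nabla^-M=0$ and $J^2=1$, and the model is Lorentz invariant.

On the horizontal frame, $\la\nabla^-e_1,e_2\ra=\omega-\varphi\vartheta$, where $\omega$ is the spin connection of $g$ and $d\omega=-\kappa\,e^1\wedge e^2$. The curvature of this connection is $-(\kappa+\varphi^2)\,e^1\wedge e^2$. By (\ref{bianchi}), $R^+(e_1,e_2)$ generates a non-zero rotation of the horizontal plane wherever $\kappa\neq-\varphi^2$.

If there is such a point, any $\nabla^+$-parallel distribution either contains that plane or is orthogonal to it there. The plane and its complement are both definite, so a non-zero parallel distribution cannot be null. The background is then not of the form (\ref{max}). It is not a group with parallelizing torsion either, since $\nabla^\pm$ are curved.

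\section{Off-Shell Symmetry and Dirac Brackets}

Let $\cH=\frac12M(\chi',\chi')$ and $\cP=\frac12\la\chi',\chi'\ra$, and abbreviate $F(\chi',\chi')$ to $F$. By (\ref{conn}), $\mathcal E=\nabla_0^-\chi'+\nabla_1^+(J\chi')-F$. Also, $\partial_\alpha\cH=\la F,\partial_\alpha\chi\ra+\la J\chi',\nabla^-_\alpha\chi'\ra$. It follows that, on any background,
\begin{equation}
\la\chi',\mathcal E\ra=\partial_0\cP+\partial_1\cH,\qquad
\la J\chi',\mathcal E\ra=\partial_0\cH+\tfrac12\partial_1\la J\chi',J\chi'\ra-\la V,F\ra .
\label{noe}
\end{equation}

Assume the conditions of Theorem 1. Let $\zeta^\alpha$ be a conformal Killing vector, so that $\partial_0\zeta^1=\partial_1\zeta^0$ and $\partial_0\zeta^0=\partial_1\zeta^1$. Define
\begin{equation}
\delta\chi=\zeta^1\chi'-\zeta^0J\chi'+Y,\qquad \nabla^+_1Y=\zeta^0F,
\label{sym}
\end{equation}
with $Y=0$ at a reference value of $\sigma$. Then $Y\in K$, so $\la Y,F\ra=0$ and $\la Y,\mathcal E\ra=\partial_1\la Y,V\ra-\zeta^0\la V,F\ra$. Combining this with (\ref{noe}) gives
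\[
\la\delta\chi,\mathcal E\ra=\partial_0\big(\zeta^1\cP-\zeta^0\cH\big)+\partial_1\big(\zeta^1\cH-\zeta^0\cP+\la Y,V\ra\big).
\]
The action is therefore invariant off-shell, up to boundary terms. When $V\in K$, the variation (\ref{sym}) equals $\zeta^\alpha\partial_\alpha\chi$ up to a displacement along $K$. The choice $\zeta=(\sigma,\tau)$ is the boost. This extends to all invariant backgrounds the modified transformations found on groups in \cite{DP,SST} and for constant $C$ in \cite{BMR}.

Finally, return to an arbitrary background, and consider an infinite string. Time derivatives enter (\ref{eom}) through $\nabla^+_1\dot\chi$. Inverting $\nabla^+_1$ with its antisymmetric Green function gives the bracket
\begin{equation}
\{\chi^i(\sigma),\chi^j(\sigma')\}=\frac1T\,\varepsilon(\sigma-\sigma')\,P^i{}_l(\sigma,\sigma')\,C^{lj}(\chi(\sigma')),
\label{dirac}
\end{equation}
where $\varepsilon=\frac12{\rm sgn}$ and $P$ is the $\nabla^+$-transport along the string. It is the curved form of the non-commutativity between $X$ and $\tilde X$ discussed in \cite{Pez}.

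For $f$ of compact support, let $\cH[f]=T\int f\,\cH$ and $\cP[f]=T\int f\,\cP$. Their variations are
\[
\delta\cP[f]=-T\int\la\xi,\nabla^+_1(f\chi')\ra,\qquad
\delta\cH[f]=T\int\la\xi,\,fF-\nabla_1^+(fJ\chi')\ra .
\]
So $\cP[f]$ generates reparametrizations of $\sigma$, and the brackets involving it close on every background. The flow of $\cH[g]$ is
\[
\xi=-gJ\chi'+Y_g,\qquad Y_g(\sigma)=\int d\sigma'\,\varepsilon(\sigma-\sigma')\,g(\sigma')\,P(\sigma,\sigma')F(\sigma').
\]
Insert it in $\delta\cH[f]$ and integrate by parts. The two terms in $fg\la J\chi',F\ra$ cancel, leaving
\begin{align}
\{\cH[f],\cH[g]\}={}&\cP[gf'-fg']-\frac T2\int d\sigma\,(gf'-fg')\,Q(\chi',\chi')\nonumber\\
&+T\int d\sigma\,d\sigma'\,f(\sigma)g(\sigma')\,\varepsilon(\sigma-\sigma')\,\la F(\sigma),P(\sigma,\sigma')F(\sigma')\ra .
\label{vir}
\end{align}
For constant $C$ and $H=0$, the last term is the obstruction found in \cite{BMR}.

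\begin{theorem}
The Virasoro relation $\{\cH[f],\cH[g]\}=\cP[gf'-fg']$ holds for all $f$, $g$ and all smooth configurations if and only if the background is Lorentz invariant.
\end{theorem}

\begin{proof}
Condition (b) of Theorem 1 makes both extra terms in (\ref{vir}) vanish. Conversely, assume the relation, and take $f$ and $g$ with disjoint supports. This gives $\la F(\sigma),P(\sigma,\sigma')F(\sigma')\ra=0$ for $\sigma\neq\sigma'$ on every smooth curve.

Any two of the transported vectors $F(u,u)$ and $F(v,v)$ that span $K_o$ are related by a path through $o$. That path can be approximated in $W^{1,2}$ by smooth curves with the same end points and with end velocities $u$ and $v$. The two vectors are therefore orthogonal, and $K$ is null. The last term of (\ref{vir}) then vanishes for all $f$ and $g$, and the remaining term forces $Q=0$.
\end{proof}

The Lorentz constraint and the Virasoro algebra thus select the same backgrounds. In particular, for constant $C$ and $H=0$, no condition weaker than the strong constraint closes the algebra, which settles the question raised in \cite{BMR}.

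\end{document}
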